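# General rogue waves on cnoidal and finite-gap backgrounds in the Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct rogue waves of every order $N$ on cnoidal and finite-gap backgrounds of the Boussinesq equation. They are Gram determinants with $2N$ irreducible real parameters, attached to a non-real branch point $\lambda_0$ of the spectral curve. They approach the background in all space-time directions whenever the modulation speed at that point is non-real. For cnoidal waves, this requirement reduces to one explicit inequality. We also show that the extreme amplitudes at each order are the extreme values of a linear function on a compact convex set, and we solve this convex problem as $N\to\infty$. In every positive genus, the highest crest and the deepest trough are asymptotic to universal multiples of $(N\,\mathrm{Im}\,\lambda_0)^{2/3}$. The two constants are expressed through the Airy function.

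## 1. Introduction

The Boussinesq equation is one of the oldest models of long water waves, and Zakharov found its Lax pair in 1973 [1]. In the normalization of [2,3] it reads
$$u_{tt}+u_{xx}-(u^2)_{xx}-\tfrac13u_{xxxx}=0. \tag{1}$$
By a rogue wave on a background solution $u_{\rm bg}$ we mean a real nonsingular solution $u\ne u_{\rm bg}$ such that
$$u-u_{\rm bg}\to0\quad\text{as}\quad r=(x^2+t^2)^{1/2}\to\infty. \tag{2}$$

The case $u_{\rm bg}=0$ has been studied extensively. Rational solutions were obtained by Galkin, Pelinovsky and Stepanyants [4] and by Clarkson and Dowie [2]. Yang and Yang [3] gave Gram determinants of every order $N$, with $2N-2$ real parameters besides translations, and reported their largest amplitudes for $N\le6$. The patterns at large parameters were described in [5]. Liu, Wei and Yang [6] proved that every algebraically decaying real solution is rational.

A wave field, however, usually carries a wave train. For the nonlinear Schrödinger (NLS) and modified KdV equations, rogue waves on periodic backgrounds were built from branch points of the Lax spectrum by Chen and Pelinovsky [7], and higher orders were treated in [8]. For the Kadomtsev–Petviashvili (KP) equation, solitons on an elliptic background appear in [9]. Closest to the present work are two papers of Shi and Feng. By spectral differentiation of an elliptic Gram kernel, they obtained lump-type KP-I solutions [10] and higher-order NLS rogue waves [11] on elliptic backgrounds.

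To our knowledge, three questions remain unanswered for Eq. (1). Which cnoidal waves carry such solutions with the localization (2)? Can the background have arbitrarily many phases? How high can the resulting waves be? For NLS, the maximal finite-gap amplitude is a sum of imaginary parts of branch points [12], but the values in [3] already show that no such additive rule holds for (1).

In this article we extend the rogue waves of [3] from genus zero to spectral curves of any genus and prove their localization (Theorem 1). We determine exactly which cnoidal waves admit the construction (Theorem 2). We then characterize the extreme amplitudes at every order and find their growth, with sharp constants (Theorem 3).

## 2. General rogue-wave solutions

We first recall the backgrounds, which are due to Krichever [13] and, in their real regular form, to Dubrovin and Natanzon [14].

Let $X$ be a compact Riemann surface of genus $g$ with an antiholomorphic involution $P\mapsto\bar P$, whose fixed set $X_{\mathbb R}$ divides $X$ into two halves $X^\pm$. Write $f^*(P)=\overline{f(\bar P)}$. Let $\lambda=\lambda^*$ be a meromorphic function whose only pole is a triple pole at $P_\infty\in X_{\mathbb R}$. Near $P_\infty$, let $k=\lambda^{1/3}$ be the branch that is real on $X_{\mathbb R}$. We take $X^+$ to be the half where $\mathrm{Im}\,k>0$, and orient $X_{\mathbb R}$ as its boundary.

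Call a divisor $D$ not containing $P_\infty$ *admissible* if some meromorphic differential $R_D$ satisfies
$$(R_D)=D+\bar D-2P_\infty,\qquad R_D=(1+O(k^{-1}))\,dk,\qquad R_D\ge0\ \text{ on }X_{\mathbb R}.$$
We do not require $D$ to be effective. The Baker–Akhiezer function $\psi_D(x,t,P)$ is meromorphic off $P_\infty$, satisfies $(\psi_D)+D\ge0$ there, and has the expansion
$$\psi_D=e^{i\theta}\big(1+ih/k+O(k^{-2})\big),\qquad \theta=kx-k^2t .$$
The background is $u_D=\frac12+2h_x$. It is a real quasi-periodic solution of (1).

Let $dp$ and $dq$ be the differentials with real periods whose only pole is at $P_\infty$, where $p=k+O(k^{-1})$ and $q=k^2+O(k^{-1})$. The harmonic function $\mathrm{Im}\,p$ is odd under the involution. The maximum principle and Hopf's lemma give
$$\mathrm{Im}\,p>0\ \text{ in }X^+,\qquad dp>0\ \text{ on }X_{\mathbb R}. \tag{3}$$

The preimage of the half-plane $\mathrm{Im}\,\lambda>0$ avoids $X_{\mathbb R}$. Counting sectors at $P_\infty$ shows that it has two sheets in $X^+$ and one sheet, called $\Sigma$, in $X^-$. A fibre over a real value that contains a non-real point has three distinct points. Hence any ramification point $P_0\in X^+$ of $\lambda$ is simple, and $\lambda_0=\lambda(P_0)$ has $\mathrm{Im}\,\lambda_0>0$. At such a point we use the coordinate $\varepsilon=(\lambda-\lambda_0)^{1/2}$, and we write $p_1,q_1$ for the values of $dp/d\varepsilon$ and $dq/d\varepsilon$. The symbol $[\varepsilon^j]$ extracts a Taylor coefficient.

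**Theorem 1.** *Let $D$ be admissible, $P_0\in X^+$ a ramification point of $\lambda$, and $N\ge1$. Put $D'=D+N(P_0-\bar P_0)$, and let $n$ be the multiplicity of $P_0$ in $D'$. For arbitrary complex $a_1,a_3,\dots,a_{2N-1}$ define*
$$a(\varepsilon)=\exp\sum_{j=1}^Na_{2j-1}\varepsilon^{2j-1},\qquad \varphi_j=[\varepsilon^j]\big(a\,\varepsilon^n\psi_{D'}\big),\qquad m_{i,j}=\int_x^\infty\varphi_i\bar\varphi_j\,dx .$$
*Then $\tau=\det_{1\le i,j\le N}(m_{2i-1,2j-1})$ is positive, and*
$$u=u_{D'}+2\partial_x^2\ln\tau \tag{4}$$
*is a real, smooth, bounded solution of (1). If*
$$\mathrm{Im}(q_1\bar p_1)\ne0, \tag{5}$$
*then $u=u_D+O(1/r)$ uniformly in all directions, and different parameters give different solutions.*

In genus one everything is explicit. Let $\wp,\zeta,\sigma$ be the Weierstrass functions with half-periods $\omega>0$ and $\omega'\in i\mathbb R_+$, and let $\sigma_3(\xi)=e^{-\zeta(\omega')\xi}\sigma(\xi+\omega')/\sigma(\omega')$. Up to translation, the smooth nonconstant periodic travelling waves of (1) are
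$$u_c(\xi)=\tfrac12(1+c^2)-2\wp(\xi+\omega'),\qquad \xi=x-ct .$$
Their spectral function is
$$\lambda(\alpha)=\tfrac12\big(i\wp'(\alpha)-3c\,\wp(\alpha)\big). \tag{6}$$

**Theorem 2.** *The function (6) has a critical point $\alpha_0$ with $0<\mathrm{Re}\,\alpha_0<\omega$ if and only if*
$$3c^2+4\wp(2\omega'/3)<0. \tag{7}$$
*This point is unique modulo $2\omega'$, and it always satisfies (5). Put $\xi'=\xi-2N\,\mathrm{Re}\,\alpha_0$ and $E(\alpha)=-\zeta(\alpha)\xi'+i\wp(\alpha)t$. With $\alpha_1=\alpha(\varepsilon_1)$ and $\alpha_2=\alpha(\varepsilon_2)$ near $\alpha_0$, define $m_{i,j}$ by*
$$\sum_{i,j}m_{i,j}\,\varepsilon_1^i\bar\varepsilon_2^{\,j}=a(\varepsilon_1)\overline{a(\varepsilon_2)}\,\frac{\sigma_3(\xi'+\alpha_1+\bar\alpha_2)}{\sigma_3(\xi')\,\sigma(\alpha_1+\bar\alpha_2)}\,e^{E(\alpha_1)+\overline{E(\alpha_2)}} . \tag{8}$$
*Then $u=u_c(\xi')+2\partial_x^2\ln\det_{1\le i,j\le N}(m_{2i-1,2j-1})$ is a nonsingular solution of (1), and $u=u_c(x-ct)+O(1/r)$.*

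**Remark 1.** For $g=0$ and $\lambda=p^3+\frac34p$, the background is $u_D=0$ and $P_0$ is the point $p=i/2$. The variable $\ln\mathcal W_1$ of [3] is then an odd function of $\varepsilon$. Thus (4) gives the solutions of [3], up to $t\to-t$ and a change of parameters.

**Remark 2.** The values of $dq/dp$ at the ramification points are the Whitham characteristic speeds [15], and they are real at real ramification points. So (7) is exactly the condition for modulational instability in Whitham's sense. Every cnoidal wave that is unstable in this sense carries rogue waves of all orders. In the soliton limit, (7) becomes the baseband instability condition of the limiting constant state.

**Remark 3.** The kernel in (8) is of the type used in [10,11], and we claim no novelty for it. What Theorem 2 adds is the Boussinesq reduction, the threshold (7) and the localization.

## 3. Analysis of general rogue waves

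### 3.1 First-order rogue waves on a cnoidal wave

For $N=1$, differentiating (8) gives
$$u=u_c(\xi)+2\partial_x^2\ln\Big(\big|\zeta(\xi+\omega')+\wp(\alpha_0)\xi+i\wp'(\alpha_0)t+b\big|^2+\wp(2\,\mathrm{Re}\,\alpha_0)-\wp(\xi+\omega')\Big),$$
where $b$ is a free complex constant. In the usual notation $e_1>e_2>e_3$, regularity is visible from $\wp(2\,\mathrm{Re}\,\alpha_0)\ge e_1>e_2\ge\wp(\xi+\omega')$.

Every stationary wave ($c=0$) satisfies (7), and in that case
$$\wp(\alpha_0)=-\sqrt{g_2/12},\qquad \mathrm{Im}\,\lambda_0=\tfrac12\big[(g_2/3)^{3/2}-g_3\big]^{1/2}.$$

### 3.2 Rogue waves of maximum amplitude

Fix $X$, $\lambda$ and $P_0$. Let $u_N^{\max}$ and $u_N^{\min}$ be the supremum and infimum of (4) over all $(x,t)$, all parameters $a_j$ and all admissible $D$. In genus one, changing $D$ only translates the family, so these are the extreme values on a single cnoidal wave.

Let $\mathcal K_N$ be the set of meromorphic differentials $R$ with the following properties:

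- $R\ge0$ on $X_{\mathbb R}$;
- $R=\big(1+c(R)k^{-2}+O(k^{-3})\big)dk$ at $P_\infty$;
- the only other possible poles are at $P_0$ and $\bar P_0$, of order at most $2N$;
- the trace $\mathrm{Tr}\,R$, which is the sum of $R$ over the three sheets of $\lambda$, vanishes.

Put $A(s)=\mathrm{Ai}(-s)/\mathrm{Ai}(0)$, let $0<b_1<b_2<\cdots$ be the zeros of $A'$, and define
$$C_0=\frac{2^{1/3}\,\Gamma(2/3)}{\Gamma(4/3)}\approx1.91,\qquad C_*=\min_{0<s<b_1}\frac{A(s)}{sA'(s)}\approx4.61 .$$

**Theorem 3.** *The set $\mathcal K_N$ is convex, compact and finite-dimensional, and*
$$u_N^{\max}=\tfrac12-2\min_{\mathcal K_N}c(R),\qquad u_N^{\min}=\tfrac12-2\max_{\mathcal K_N}c(R). \tag{9}$$
*For every genus $g\ge1$,*
$$\lim_{N\to\infty}\frac{u_N^{\max}}{(N\,\mathrm{Im}\,\lambda_0)^{2/3}}=C_0(C_*-1),\qquad \lim_{N\to\infty}\frac{u_N^{\min}}{(N\,\mathrm{Im}\,\lambda_0)^{2/3}}=-C_0 . \tag{10}$$

Thus arbitrarily high rogue waves occur on each cnoidal wave satisfying (7). At leading order the background enters only through $\mathrm{Im}\,\lambda_0$. The ratio of the greatest height to the greatest depth tends to $C_*-1\approx3.61$ on all these backgrounds.

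## 4. Derivation of rogue-wave solutions

We first impose finitely many linear conditions on a Baker–Akhiezer function, which produces a Gram matrix. This is a binary Darboux transformation [16]. Our form of it uses the ideas of the Cauchy–Baker–Akhiezer kernel [17] and of positivity on a dividing curve [14,18]. Next we choose conditions that are preserved by multiplication by $\lambda$, which gives Eq. (1). We then prove localization and specialize to genus one.

### 4.1 The Gram matrix

The divisor $D'$ is admissible, with the same differential $R_D$. Let $\mathcal B$ be the space of functions $f$, meromorphic off $P_\infty$, such that $fe^{-i\theta}$ is meromorphic at $P_\infty$ and $(f)+D'\ge0$ away from $P_\infty$ and $\bar P_0$. Principal parts at $\bar P_0$ are taken modulo the germs allowed by $D'$. Call $f$ *small* if $fe^{-i\theta}=O(k^{-1})$.

For small $f,\tilde f\in\mathcal B$, the residue theorem in $X^+$ gives
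$$\frac1{2\pi}\oint_{X_{\mathbb R}}f\tilde f^*R_D=i\,\mathrm{Res}_{P_0}\,f\tilde f^*R_D . \tag{11}$$
The left side is positive definite. So a small function with no principal part is zero.

Small functions without principal part are the sections of a line bundle of degree $g-1$. By Riemann–Roch, its first cohomology vanishes too. Hence $\psi=\psi_{D'}$ exists and is unique, and each principal part at $\bar P_0$ belongs to exactly one small function. These functions depend analytically on the line bundle, as their theta-function expressions show [13,18].

Let $\ell$ be a linear combination of finitely many Taylor coefficients of $\varepsilon^nf$ at $P_0$. The residue pairing is nondegenerate, so there is a unique small $f_\ell$ with
$$i\,\mathrm{Res}_{P_0}\,ff_\ell^*R_D=\ell(f)$$
for every germ $f$ such that $\varepsilon^nf$ is holomorphic. Summing the residues of $\psi f_\ell^*R_D$ gives
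$$f_\ell=e^{i\theta}\big(i\,\overline{\ell(\psi)}/k+O(k^{-2})\big).$$
If $\ell$ does not depend on $x$, then $\partial_xf_\ell$ has no principal part, and uniqueness gives $\partial_xf_\ell=-\overline{\ell(\psi)}\,\psi$.

Take linearly independent functionals $\ell_1,\dots,\ell_N$ that do not depend on $(x,t)$. Set $M_{ij}=\ell_i(f_{\ell_j})$ and $\phi_i=\ell_i(\psi)$. By (11), $M$ is positive definite, and $M_x=-\phi\phi^\dagger$. The function
$$\Psi=\psi-\sum_jc_jf_{\ell_j},\qquad (c_j)=M^{-1}\phi, \tag{12}$$
is annihilated by all $\ell_j$. Its expansion is $e^{i\theta}(1+i\hat h/k+\cdots)$, where
$$\hat h=h-\phi^\dagger M^{-1}\phi=h+\partial_x\ln\det M . \tag{13}$$

### 4.2 Reduction to the Boussinesq equation

Choose $\ell_j(f)=[\varepsilon^{2j-1}](a\varepsilon^nf)$. Near $P_0$,
$$f_{\ell_j}^*R_D=\big(-ia\,\varepsilon^{n-2j}+O(\varepsilon^n)\big)d\varepsilon .$$
Let $\mathcal W\subset\mathcal B$ consist of the functions $f$ with two properties at $P_0$:

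- $a\varepsilon^nf$ is even modulo $\varepsilon^{2N}$;
- the polar part of $(a\varepsilon^n)^{-1}f^*R_D/d\varepsilon$ is a combination of $\varepsilon^{-2},\varepsilon^{-4},\dots,\varepsilon^{-2N}$.

Then $\Psi\in\mathcal W$. A small element of $\mathcal W$ is a combination of the $f_{\ell_j}$ annihilated by every $\ell_i$, so it vanishes because $M>0$.

Both properties are preserved by $\partial_x$, by $\partial_t$ and by multiplication by $\lambda=\lambda_0+\varepsilon^2$. Put $w=2\hat h_x$ and $v=2\hat h_t$. Expanding at $P_\infty$, we find successively that the differences of the two sides of
$$\Psi_t=i(\Psi_{xx}+w\Psi),\qquad \Psi_{xxx}+\tfrac32w\Psi_x+\tfrac34(w_x-iv)\Psi=-i\lambda\Psi \tag{14}$$
are small. Hence (14) holds. Its compatibility conditions are $w_t=v_x$ and $v_t=(w^2+\frac13w_{xx})_x$. Therefore $u=\frac12+w=u_{D'}+2\partial_x^2\ln\det M$ solves (1).

For $f,\tilde f\in\mathcal W$, the polar part of $f\tilde f^*R_D$ at $P_0$ contains only terms $\varepsilon^{-2j}d\varepsilon$ with $j\le N$. These have zero residue and zero trace, and the same holds at $\bar P_0$. In particular, the trace of
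$$R=\Psi\Psi^*R_D$$
has at most a simple pole at infinity and no other pole, so it vanishes. Thus $R\in\mathcal K_N$ for every $(x,t)$.

The differential $\Psi_x\Psi^*R_D=(ik+i\hat h_x/k+\cdots)R$ likewise has no residue at $P_\infty$. This says that
$$u(x,t)=\tfrac12-2c(R), \tag{15}$$
and in particular $u$ is real.

The set $\mathcal K_N$ is closed and convex in a finite-dimensional affine space. If it were unbounded, it would contain a ray. The direction of that ray would be a nonzero differential, nonnegative on $X_{\mathbb R}$, regular at $P_\infty$ and without residue at $P_0$. Its integral over $X_{\mathbb R}$ would be both positive and zero. Hence $\mathcal K_N$ is compact, and $u$ is bounded.

### 4.3 The boundary condition

Write $f=\chi e^{i(px-qt)}$. The multivalued function $\chi$ has unimodular multipliers, which form a character $\varrho(x,t)$ of the homology group of $X$. The map $(x,t)\mapsto\varrho(x,t)$ is a homomorphism, and the closure of its image is a compact torus $\mathbb T$.

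The product $\chi\chi^*$ is single-valued and equals $|\chi|^2$ on $X_{\mathbb R}$. These are closed conditions on the character, so the argument based on (11) applies to every $\varrho\in\mathbb T$. The functionals $\chi\mapsto[\varepsilon^l](\varepsilon^n\chi)$, $0\le l<2N$, therefore have a Gram matrix $G(\varrho)$ that is smooth and positive definite on $\mathbb T$. As a function of $(x,t)$, $G$ is uniformly positive definite, and it is bounded together with its derivatives.

Let $\theta_0=p(P_0)x-q(P_0)t$, and expand
$$a\,e^{i(px-qt)}=e^{i\theta_0}\sum_{j\ge0}S_j\varepsilon^j .$$
Here $S_j=Z^j/j!$ plus a polynomial in $(x,t)$ of lower degree, where $Z=i(p_1x-q_1t)$. Set $S_j=0$ for $j<0$. Then
$$M=|e^{i\theta_0}|^2\,BGB^\dagger,\qquad B_{il}=S_{2i-1-l}\quad(1\le i\le N,\ 0\le l<2N).$$
By (3), $M\to0$ as $x\to+\infty$. Integrating $M_x=-\phi\phi^\dagger$ gives $M_{ij}=m_{2i-1,2j-1}$. This proves the first part of Theorem 1.

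Now assume (5), which means that $|Z|$ is comparable to $r$. The minor $\Delta$ formed from the first $N$ columns of $B$ has leading term
$$\det\big(1/(2i-1-l)!\big)\,Z^{N(N+1)/2}.$$
Its coefficient is nonzero, since multiplying row $i$ by $(2i-1)!$ produces a Vandermonde determinant. Every other maximal minor has lower degree. By the Cauchy–Binet formula,
$$\tau=|e^{i\theta_0}|^{2N}|\Delta|^2\big(\det G_N+O(1/r)\big), \tag{16}$$
where $G_N$ is the leading $N\times N$ block of $G$. The derivatives of the error term are also $O(1/r)$. Hence
$$u=u_{D'}+2\partial_x^2\ln\det G_N+O(1/r).$$

To identify the limit, apply Section 4.1 to the functionals $[\varepsilon^l](\varepsilon^nf)$, $0\le l<N$. Their Gram determinant is $|e^{i\theta_0}|^{2N}\det G_N$. Their function (12) has poles bounded by $D'-NP_0+N\bar P_0=D$, so it equals $\psi_D$. By (13), $u_{D'}+2\partial_x^2\ln\det G_N=u_D$, as required.

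Finally, suppose that $a$ and $\tilde a$ give the same $u$. Then $\partial_x\ln(\tau/\tilde\tau)$ is independent of $x$, and (16) shows that it is zero. So $\Psi$ and $\tilde\Psi$ satisfy the same system (14). This system determines the expansions of $\Psi_x/\Psi$ and $\Psi_t/\Psi$ at $P_\infty$ recursively, so $\tilde\Psi/\Psi$ is independent of $(x,t)$.

The function $\Psi e^{-i(px-qt)}$ depends continuously on $\varrho$ and on the row space of $B$. As $r\to\infty$, this row space tends to the span of the first $N$ coordinates. Thus $\Psi/\psi_D$ and $\tilde\Psi/\psi_D$ both tend to $1$ near $P_\infty$, and $\Psi=\tilde\Psi$.

Moreover $c_N\not\equiv0$, because $|c_N|^2=\partial_x(M^{-1})_{NN}$ and $M\to0$. Comparing principal parts at a point where $c_N\ne0$ shows that $a/\tilde a$ is even modulo $\varepsilon^{2N}$. So $a=\tilde a$, and Theorem 1 is proved.

### 4.4 Cnoidal backgrounds

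Take $X=\mathbb C/(2\omega\mathbb Z+2\omega'\mathbb Z)$, with involution $\alpha\mapsto-\bar\alpha$ and the function (6). Then
$$k=i/\alpha+c/2+ic^2\alpha/4+O(\alpha^2),\qquad X^+=\{0<\mathrm{Re}\,\alpha<\omega\}.$$
The elements of $\mathcal K_0$ are the normalized differentials $(\wp(\alpha)-e)\,d\alpha$ with $e_3\le e\le e_2$. So the effective admissible divisors are the points of $\omega'+\mathbb R$. Any admissible $D$ is equivalent to one of them, namely $D+(\psi_D(0,0,\cdot))$.

Passing to an equivalent divisor multiplies $\varepsilon^n\psi$ by a unit independent of $(x,t)$. Such a unit can be absorbed into $a$, because even units do not change the span of the $\ell_j$.

For $D=(\omega')$, the divisor $D'$ is equivalent to the point $\omega'+2N\,\mathrm{Re}\,\alpha_0$. Its Baker–Akhiezer function is, up to a factor independent of $(x,t)$,
$$\Phi(\xi',\alpha)\,e^{icx/2+i(\wp(\alpha)+c^2/4)t},\qquad \Phi(\xi,\alpha)=\frac{\sigma_3(\xi+\alpha)}{\sigma_3(\xi)\sigma(\alpha)}e^{-\zeta(\alpha)\xi}.$$
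Expansion at $\alpha=0$ gives $h_x=c^2/4-\wp(\xi'+\omega')$, so $u_{D'}=u_c(\xi')$. Formula (8) follows from the classical identity for Lamé functions
$$\Phi(\xi,\alpha_1)\Phi(\xi,\alpha_2)=-\partial_\xi\left[\frac{\sigma_3(\xi+\alpha_1+\alpha_2)}{\sigma_3(\xi)\sigma(\alpha_1+\alpha_2)}e^{-(\zeta(\alpha_1)+\zeta(\alpha_2))\xi}\right].$$

*The threshold.* The four critical points of $\lambda$ solve $J=3c$, where $J=i\wp''/\wp'$ is real on $X_{\mathbb R}$. The duplication formulas give
$$(\wp''/\wp')'=4\big(\wp(\alpha)-\wp(2\alpha)\big),\qquad J^2=-4\big(\wp(2\alpha)+2\wp(\alpha)\big).$$
On the circle $\mathrm{Re}\,\alpha=\omega$ we have $\wp(\alpha)\ge e_2>e_3\ge\wp(2\alpha)$. So $J$ is strictly monotone between its two poles, and this circle contains exactly two critical points of $\lambda$.

On the circle $\mathrm{Re}\,\alpha=0$, the function $J$ is odd and never vanishes. On the segment between its poles $0$ and $\omega'$, its only stationary point is $2\omega'/3$, where $J^2=-12\wp(2\omega'/3)$. This circle therefore contains the other two critical points, counted with multiplicity, if (7) fails, and none if (7) holds. In the latter case, they form a non-real conjugate pair.

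*Condition (5).* Let $\langle\wp\rangle$ be the mean of $\wp(\xi+\omega')$. Averaging $\wp''=6\wp^2-g_2/2$ gives $g_2/12=\langle\wp^2\rangle>\langle\wp\rangle^2$. By Legendre's relation,
$$dp=-i(\wp-\langle\wp\rangle)\,d\alpha,\qquad dq=c\,dp-\wp'\,d\alpha .$$
Suppose that (5) fails, and put $W=\wp(\alpha_0)$. Then either $W=\langle\wp\rangle$, or $i\wp'(\alpha_0)/(W-\langle\wp\rangle)$ is real. In the second case, the relation $\wp''(\alpha_0)=-3ic\,\wp'(\alpha_0)$ gives
$$0=\mathrm{Im}\,\frac{W^2-g_2/12}{W-\langle\wp\rangle}=\left(1+\frac{g_2/12-\langle\wp\rangle^2}{|W-\langle\wp\rangle|^2}\right)\mathrm{Im}\,W .$$
So $W$ is real in both cases.

If $c\ne0$, then $i\wp'(\alpha_0)=-\wp''(\alpha_0)/(3c)$ is real. If $c=0$, then $W^2=g_2/12$ excludes the first case, and $i\wp'(\alpha_0)$ is again real. Thus $(\wp,\wp')$ takes the same values at $\alpha_0$ and $-\bar\alpha_0$, which contradicts $\alpha_0\in X^+$. Theorem 2 is proved.

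## 5. Derivation of the amplitude law

We first prove (9) by a factorization of Fejér–Riesz type. We then solve a limiting extremal problem by interpolation, in the manner of Chebyshev and Markov, and show that it governs $\mathcal K_N$ for large $N$. Scaling the spectral variable by the order is an idea used for NLS by Bilman, Ling and Miller [19].

Adding a real constant to $\lambda$ changes neither the solutions nor $c(R)$. We may therefore take $\lambda_0=i\beta$, and we put
$$T=\tfrac32\beta N,\qquad \gamma=A'(0)=3^{1/3}\,\Gamma(\tfrac23)/\Gamma(\tfrac13).$$
Given (9), the law (10) is equivalent to
$$T^{-2/3}\max_{\mathcal K_N}c\to\gamma,\qquad T^{-2/3}\min_{\mathcal K_N}c\to\gamma(1-C_*). \tag{17}$$

### 5.1 The convex problem

Let $R\in\mathcal K_N$ have a pole of order exactly $2N$ at $P_0$. Its zeros are symmetric and have even order on $X_{\mathbb R}$, so they form a divisor $Y+\bar Y$. Then $D'=Y-2N\bar P_0$ is admissible with differential $R$, and so is $D=D'-N(P_0-\bar P_0)$.

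Take $a=1$ and $x=t=0$. Since $\mathrm{Tr}\,R=0$, the polar part of $R/d\varepsilon$ is even. The constant function $1$ therefore lies in $\mathcal W$, and it equals $\Psi$ by uniqueness. By (15), $u(0,0)=\frac12-2c(R)$.

Such differentials $R$ exist. Indeed, by (3) we may add to $dp$ a small real differential whose only poles are at $P_0$ and $\bar P_0$, with polar part a multiple of $\varepsilon^{-2N}d\varepsilon$ at $P_0$. By convexity, they are dense in $\mathcal K_N$. Together with (15), this proves (9).

### 5.2 An extremal problem for the Airy function

Let $\varpi=e^{2\pi i/3}$, $z=s^{3/2}$ and $y=s^3$.

**Lemma 1.** *Let $F(s)=f_0(y)+sf_1(y)$ be entire and nonnegative on $\mathbb R$, with $F(0)=1$. Suppose that for $0<\arg s\le\pi/3$,*
$$|sF(\varpi s)|+|sF(s)|\,e^{-\frac43\mathrm{Im}\,z}\le C\,\frac{1+|z|^2}{\mathrm{Im}\,z}. \tag{18}$$
*Then $\gamma(1-C_*)\le F'(0)\le\gamma$.*

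*Proof.* By considering $F(\delta s)$ and letting $\delta\uparrow1$, we may assume (18) with $\frac43$ replaced by a smaller number. Put
$$\Omega_+=A,\qquad \Omega_-=A-C_*sA' .$$
Each has the form $\Omega=o_0(y)+s\,o_1(y)$. We must show that $\pm(\Omega_\pm'(0)-F'(0))\ge0$.

*Growth.* Set $\eta=-\frac14$ for $\Omega_+$ and $\eta=\frac54$ for $\Omega_-$. For large $s$ with $0\le\arg s\le\pi/3$, the Airy asymptotics [20] give
$$\begin{gathered}|\Omega(\varpi s)|\asymp|s|^\eta e^{-\frac23\mathrm{Im}\,z},\qquad |\Omega(\varpi^2s)|\asymp|s|^\eta e^{\frac23\mathrm{Im}\,z},\\ \Omega_\pm(s)=C_\pm s^\eta\Big[\cos\big(\tfrac23z-\tfrac\pi2\pm\tfrac\pi4\big)+O\big(|z|^{-1}e^{\frac23\mathrm{Im}\,z}\big)\Big],\qquad C_\pm>0.\end{gathered} \tag{19}$$

*Zeros.* The zeros of $\Omega_+$ are positive and simple. Let $s_*\in(0,b_1)$ attain the minimum defining $C_*$. Then $A/A'-C_*s$ vanishes with its derivative at $s_*$. The partial fraction expansion $A/A'=\sum_j1/[b_j(b_j-s)]$ therefore gives
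$$\frac{\Omega_-(s)}{A'(s)}=(s-s_*)^2\sum_j\frac1{b_j(b_j-s_*)^2(b_j-s)} .$$
So $\Omega_-$ has a double zero at $s_*$, one simple zero in each interval $(b_j,b_{j+1})$, and no other zeros.

In either case, list the distinct zeros as $s_1<s_2<\cdots$, and put $y_j=s_j^3$. The sign of $A'(s_j)$ is $\pm(-1)^j$.

Let $V$ solve $V''=-sV$ with $V(0)=0$ and $V'(0)=1$. Then $s\,o_1$ equals $\gamma V$ for $\Omega_+$ and $\gamma(V-C_*sV')$ for $\Omega_-$. The Wronskian relation $AV'-A'V=1$ gives, in both cases,
$$s_j\,o_1(y_j)=-\gamma/A'(s_j). \tag{20}$$

*Interpolation.* Let $\Pi(y)=\Omega(s)\Omega(\varpi s)\Omega(\varpi^2s)$, divided by $1-y/y_1$ in the case of $\Omega_-$. Then $\Pi(0)=1$, the zeros of $\Pi$ are the $y_j$, and they are simple. So $\Pi'(y_j)$ has sign $(-1)^j$. Define
$$d(y)=f_0o_1-f_1o_0=\frac{F(s)\Omega(\varpi s)-F(\varpi s)\Omega(s)}{(\varpi-1)s},\qquad Q=\pm\, d/\Pi .$$
We have $Q(0)=\pm(\Omega'(0)-F'(0))$ and $d(y_j)=o_1(y_j)F(s_j)$. By (20), the polar part of $Q$ at $y_j$ is $\rho_j/(y_j-y)$ with $\rho_j\ge0$.

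By (18) and (19), $|d(z^2)|\le C|z|^me^{\frac23|\mathrm{Im}\,z|}/|\mathrm{Im}\,z|$ for large $|z|$ and some $m$. Averaging the subharmonic function $\ln|d|$ over unit discs removes the denominator. Hence $Q$ is polynomially bounded on the circles that pass through the real extrema of the cosine in (19). Cauchy's formula now gives, for all large $l$,
$$Q^{(l)}(y)=l!\sum_j\frac{\rho_j}{(y_j-y)^{l+1}}\ge0\qquad(y\le0). \tag{21}$$

*The negative axis.* For $s=|s|e^{i\pi/3}$,
$$d=\frac{F(-|s|)\,\Omega(s)-F(s)\,\Omega(-|s|)}{\sqrt3\,|s|\,e^{i\pi/6}} .$$
The second term contributes $o(1)$ to $Q$, because we lowered the exponent in (18). In the first term, $0\le F(-|s|)\le C|s|^{1/2}$, and $\arg(\pm\Omega_\pm(s))\to\pi/6$. Also $\Pi>0$, and $|\Omega(s)|/\Pi\asymp|s|^{1/2}$ by (19). Thus $Q$ is bounded on $(-\infty,0]$, and $\liminf_{y\to-\infty}Q\ge0$.

If a bounded function on $(-\infty,0]$ has $Q^{(l)}\ge0$ with $l\ge2$, then $Q^{(l-1)}\ge0$. Otherwise $Q^{(l-1)}$ would stay below a negative constant on a half-line. Descending from (21), we get $Q'\ge0$, and so $Q(0)\ge0$. ∎

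We will also need the entire functions
$$F_+=\Omega_+\Pi_+,\qquad F_-=\Omega_-\Pi_-/(1-y/y_1).$$
They have the form $f_0(y)+sf_1(y)$, with $F_\pm(0)=1$, $F_+'(0)=\gamma$ and $F_-'(0)=\gamma(1-C_*)$. They are nonnegative for $s\ge0$, since there they equal $\Omega(s)^2|\Omega(\varpi s)|^2$, divided by a square in the second case.

By (19), for large $s$ with $0\le\arg s\le\pi/3$,
$$F_\pm(\varpi s)=O(|s|^{-1}),\quad F_\pm(s)=O\big(|s|^{-1}e^{\frac43\mathrm{Im}\,z}\big),\quad f_1(z^2)=O\big(|z|^{-4/3}e^{\frac43\mathrm{Im}\,z}\big). \tag{22}$$
The last bound follows from $(1-\varpi)sf_1=F(s)-F(\varpi s)$.

### 5.3 The asymptotic bounds

For $R\in\mathcal K_N$ and $\mathrm{Im}\,\lambda>0$, let $r_1,r_2$ be the values of $R/d\lambda$ on the two sheets in $X^+$, and let $r_3$ be its value on $\Sigma$. Let $B_0(\lambda)$ be the finite Blaschke product with simple zeros at the branch values in the upper half-plane.

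**Lemma 2.** *The function $r_3$ is holomorphic, $\mathrm{Re}\,r_3<0$, and*
$$|r_1|,\,|r_2|\le2\,|r_3|\,|B_0|^{-1/2}\left|\frac{\lambda+i\beta}{\lambda-i\beta}\right|^N .$$

*Proof.* The sheet $\Sigma$ contains no pole of $R$ and no ramification point. Consider a real $\lambda$ that is not a branch value. The limit points of the first two sheets lie in the closure of $X^+$. So either both are real, or one is real and the other is conjugate to the limit point of $\Sigma$.

At a real limit point of these two sheets, $\lambda$ increases along $X_{\mathbb R}$, so $R/d\lambda\ge0$. Since $r_1+r_2+r_3=0$, the two cases give, after relabelling,
$$r_1,r_2\ge0,\quad r_3=-r_1-r_2,\qquad\text{or}\qquad r_2=\bar r_3,\quad r_1=-2\,\mathrm{Re}\,r_3\ge0. \tag{23}$$
In both cases, $\mathrm{Re}\,r_3\le0$ and $|r_1-r_2|\le3|r_3|$.

The function $r_3$ is nonconstant, vanishes at infinity, and has singularities of order at most $2/3$ at real branch values. The Phragmén–Lindelöf principle gives $\mathrm{Re}\,r_3<0$. The algebraic function
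$$B_0\left(\frac{r_1-r_2}{r_3}\right)^2\left(\frac{\lambda-i\beta}{\lambda+i\beta}\right)^{2N}$$
is then holomorphic in the half-plane. By the same principle, its modulus is at most $9$. Together with $r_1+r_2=-r_3$, this proves the lemma. ∎

Take any sequence $R_N\in\mathcal K_N$, and let $F_N(\kappa)$ be the value of $R_N/dk$ at $k=T^{1/3}/\kappa$. These functions are holomorphic on discs exhausting $\mathbb C$ and nonnegative on the real axis, and
$$F_N=1+T^{-2/3}c(R_N)\,\kappa^2+\cdots .$$
Since $\mathrm{Tr}\,R_N=0$, no power $\kappa^{3j+1}$ occurs.

The sheet $\Sigma$ corresponds to $\pi/3<\arg\kappa<2\pi/3$. There $\kappa^2F_N=3T^{2/3}r_3(T/z)$, with $z=\kappa^3$ in the lower half-plane. Any holomorphic function $g$ with $\mathrm{Re}\,g\le0$ in that half-plane obeys the standard estimate
$$|g(z)|\le C\,|g(-i)|\,(1+|z|^2)/|\mathrm{Im}\,z| . \tag{24}$$
At $\lambda=T/z$, the last factor in Lemma 2 tends to $e^{\frac43|\mathrm{Im}\,z|}$, and $|B_0|\to1$, locally uniformly in $z$.

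Lemma 2, (24) and reflection in the real axis thus bound $\kappa^2F_N/|F_N(i)|$ in all six sectors. Subharmonic averaging makes the bound locally uniform across their boundaries. So a subsequence of $F_N/|F_N(i)|$ converges to an entire function $F_\infty\not\equiv0$.

Applying (24) to the reciprocal of $\kappa^2F_\infty$ gives $|\kappa^2F_\infty|\ge C^{-1}|\kappa|^3$ for small positive imaginary $\kappa$. Since $F_\infty$ has no linear term, $F_\infty(0)\ne0$. Hence $F_N$ itself converges along the subsequence.

The even part of its limit, as a function of $s=\kappa^2$, satisfies the hypotheses of Lemma 1. Its sign for $s<0$ comes from $\mathrm{Re}\,r_3<0$. Since this argument applies to every subsequence,
$$\gamma(1-C_*)\le\liminf T^{-2/3}c(R_N)\le\limsup T^{-2/3}c(R_N)\le\gamma. \tag{25}$$

### 5.4 Sharpness of the bounds

Let $F=f_0+sf_1$ be $F_+$ or $F_-$. We construct differentials in $\mathcal K_N$ that approximate it. Throughout, $\Lambda=\lambda/T$.

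*Rational approximation of $f_1$.* By (22), $E_1(z)=f_1(z^2)$ has exponential type $\frac43$ and is $O(|z|^{-4/3})$ on $\mathbb R$. Cauchy's estimate gives the same decay for $E_1'$. Write $\lambda=\beta\cot(\vartheta/2)$ with $|\vartheta|\le\pi$, and define
$$e_N(\Lambda)=\sum_{j\in\mathbb Z}E_1\big(\tfrac34N(\vartheta+2\pi j)\big).$$
By Poisson summation, this is a trigonometric polynomial of degree at most $N$. So it is a real rational function of $\lambda$ whose only poles are at $\pm i\beta$, of order at most $N$.

For real $\Lambda$, put $\rho=|\Lambda|+1/N$. Since $N|\vartheta|\asymp\rho^{-1}$ and $N|d\vartheta/d\Lambda|\asymp\rho^{-2}$,
$$|e_N|\le C\min(1,\rho)^{4/3},\qquad |e_N'|\le C\rho^{-2}\min(1,\rho)^{4/3}. \tag{26}$$
Pointwise convergence and (26) show that $e_N\to e(\Lambda):=f_1(\Lambda^{-2})$ uniformly on $\mathbb R\cup\{\infty\}$, where $e(0)=0$.

*Construction of the differential.* Since $g\ge1$, there is a real holomorphic differential $H=(k^{-2}+O(k^{-3}))\,dk$. Put $\nu=H/dp$. Applying Lemma 2 and (23) to $dp$, and using (3), we see that $dp$ has no zero on $X_{\mathbb R}$ or on the closure of $\Sigma$. On both sets, therefore,
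$$T^{2/3}|\nu|\le C(|\Lambda|+1/N)^{-2/3}. \tag{27}$$

Let $\nu_N(\Lambda)$ be the restriction of $T^{2/3}\nu$ to $\Sigma$, and let $\mu_N=\mathrm{Im}\,\nu_N$ on the real axis. Then $\nu_N(\Lambda)=\frac1\pi\int\mu_N(v)(v-\Lambda)^{-1}dv$. Define
$$U_N(\Lambda)=1+\frac1\pi\int_{\mathbb R}\mu_N(v)\,\frac{e_N(v)-e_N(\Lambda)}{v-\Lambda}\,dv,\qquad \tilde R_N=U_N\,dp+T^{2/3}e_N\,H . \tag{28}$$
The function $U_N$ is real and rational, has no poles beyond those of $e_N$, and equals $1$ at infinity. On $\Sigma$,
$$\frac{\tilde R_N}{dp}=U_N+\nu_Ne_N=1+\frac1\pi\int_{\mathbb R}\frac{\mu_N(v)e_N(v)}{v-\Lambda}\,dv,$$
so the pole on that sheet cancels, as does its conjugate. Also $\mathrm{Tr}\,dp=\mathrm{Tr}\,H=0$. Hence $\tilde R_N$ has every property defining $\mathcal K_N$ except possibly nonnegativity. Moreover,
$$T^{-2/3}c(\tilde R_N)=T^{-2/3}c(dp)+e_N(\infty)\to F'(0). \tag{29}$$

*The limit of $U_N$.* For $\Lambda\ne0$, $\nu_N$ tends to the branch $s(\Lambda)$ of $\Lambda^{-2/3}$ with $2\pi/3\le\arg s\le4\pi/3$. Let $\mu=\mathrm{Im}\,s$ on $\mathbb R$, and define $U$ by (28) with $\mu,e$ in place of $\mu_N,e_N$.

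By (22), $F(s(\Lambda))$ is bounded in the upper half-plane. It equals $1+O(|\Lambda|^{-2/3})$ at infinity, and its imaginary part on $\mathbb R$ is $\mu e$. Substituting the Cauchy integrals of $F(s(\Lambda))$ and $s(\Lambda)$ into $f_0=F-se$ gives
$$U(\Lambda)=f_0(\Lambda^{-2})\qquad(\Lambda\ne0).$$

We claim that $U_N(\Lambda_N)\to U(\Lambda)$ whenever real numbers $\Lambda_N$ tend to $\Lambda\in\mathbb R\cup\{\infty\}$. If $\Lambda=\infty$, then (26) and (27) give $U_N(\Lambda_N)=1+O(1/|\Lambda_N|)$.

If $\Lambda$ is finite, the integrand in (28) is $O(|v|^{-5/3})$ for large $v$. For bounded $v$, put $m=\max(|v|,|\Lambda_N|)+1/N$. Then
$$|e_N(v)-e_N(\Lambda_N)|\le Cm^{1/3}|v-\Lambda_N|^{1/2}.$$
When $|v-\Lambda_N|\ge m/2$, this follows from the first bound in (26). Otherwise it is the geometric mean of the bounds $Cm^{4/3}$ and $Cm^{-2/3}|v-\Lambda_N|$. The integrand is therefore at most
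$$C\big(|v|^{-1/3}|v-\Lambda_N|^{-1/2}+|v|^{-2/3}|v-\Lambda_N|^{-1/6}\big).$$
This is bounded in $L^{7/6}$ on bounded intervals, so Vitali's theorem proves the claim. The same argument shows that $U$ is continuous, and (22) then gives $U(0)=0$.

*Positivity.* Let $P_N\in X_{\mathbb R}$ with $\lambda(P_N)/T\to\Lambda$. By the claim, (26) and (27),
$$\frac{\tilde R_N}{dp}(P_N)\longrightarrow\begin{cases}0,&\Lambda=0,\\ F(|\Lambda|^{-2/3}),&0<|\Lambda|<\infty,\\ 1,&\Lambda=\infty.\end{cases}$$
All these limits are nonnegative. Thus, for each $\delta>0$, the differential $(\tilde R_N+\delta\,dp)/(1+\delta)$ lies in $\mathcal K_N$ for all large $N$. By (29), its value of $T^{-2/3}c$ tends to $F_\pm'(0)/(1+\delta)$.

Letting $\delta\to0$ and using (25), we obtain (17). This completes the proof of Theorem 3.

## 6. Conclusion and discussion

We have extended the Gram-determinant rogue waves of the Boussinesq equation to finite-gap backgrounds, and shown that they occur at all orders on every cnoidal wave satisfying (7). Their amplitude depends on the determinant parameters in a complicated way, but it is an affine function of the differential $\Psi\Psi^*R_D$. This turns the search for extreme waves into a convex problem, whose large-order limit is the same on all these backgrounds.

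Some questions are not settled here. For $g\ge2$, localization is proved under the hypothesis (5), and we have not determined which curves violate it; Theorem 3 does not need this hypothesis. We have also not shown that every solution satisfying (2) has the form (4). In particular, Theorem 2 does not exclude localized solutions of another kind when (7) fails.
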